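\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand\R{{\mathbb{R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Breakdown and persistence for Camassa--Holm]
{Breakdown and Persistence for the Camassa--Holm\\
Equation Using Two Scalar Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of two theorems of Brandolese on the Camassa--Holm equation:
nonzero data decaying faster than the peakons lead to wave breaking,
while slower decay, measured in weighted $L^p$-spaces, persists.
The first follows from a Riccati inequality for the single quantity $u_x+|u|$.
The second follows from a pointwise bound on the solution in which no weight appears.
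The same bound covers the weights of critical growth.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with real solutions of the Camassa--Holm equation~\cite{CH93} on the line,
\begin{equation}
\label{CH}
 u_t+uu_x=-P_x,
\end{equation}
where
\[
 P=G*F,\qquad G(x)=\tfrac12e^{-|x|},\qquad F=u^2+\tfrac12u_x^2.
\]
The equation models shallow water waves, and its solitary waves are the peakons $ce^{-|x-ct|}$.

We recall the local theory (see \cite{CE98}, \cite{Dan01}, \cite{LO00}, or the summary in
\cite[Lemma~2.1]{LYY26}).
Each $u_0\in H^s(\R)$, $s>3/2$, gives rise to a unique maximal strong solution
$u\in C([0,T^*),H^s)$. Its $H^1$-norm is constant, and it can cease to exist only by wave breaking:
\begin{equation}
\label{scenario}
 T^*<\infty\quad\Longrightarrow\quad \liminf_{t\uparrow T^*}\,\inf_{x\in\R}u_x(t,x)=-\infty.
\end{equation}

Brandolese~\cite{Bra12} showed that the decay rate of the peakons is a threshold.
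His breakdown theorem \cite[Theorem~6.1]{Bra12} gives $T^*<\infty$ for nonzero data that decay faster
than $e^{-|x|}$ at both ends of the line, if only along sequences.
His persistence theorem \cite[Theorem~2.2]{Bra12}, which extends \cite{HMPZ07} and \cite{NZ12},
propagates the $L^p$-norms of $u$ and $u_x$ with moderate weights growing more slowly than $e^{|x|}$.

The original proof of breakdown rests on McKean's characterization of global solutions~\cite{McK04};
see \cite{LYY26} for a recent extension of that result.
The simplest proof known to us is due to Brandolese and Cortez
(\cite{BC14a}, see also \cite[Corollary~7.1]{BC14b}).
It goes through the criterion of~\cite{Bra14}, by which $T^*<\infty$ whenever $u_0'<-|u_0|$ at some point.
To prove this criterion they approximate the datum by $H^3$ data and derive two coupled
differential inequalities for $u\pm u_x$. A continuity argument then shows that both quantities
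keep their sign, and a Riccati inequality is obtained for $(u_x^2-u^2)^{1/2}$.

For persistence, the simplest proof known to us is still that of~\cite{Bra12}.
There the weight is truncated, and the truncations are shown to be uniformly moderate.
Weighted $L^p$ energy estimates are made for $u$ and for $u_x$, and one passes to the limit
in the truncation and, if $p=\infty$, in the exponent.
Weights of critical growth require a second round of estimates.

\medskip
\paragraph{\bf Main contributions.\,}
We prove both theorems in full, each from one scalar differential inequality.
The only result on the equation that the proofs quote is the local theory above.

For breakdown, we observe that $w=u_x+|u|$ itself satisfies
\[
 w'\le |u|\,w-\tfrac12w^2
\]
along every characteristic, with no sign condition.
This takes one line, and it replaces the coupled system, the continuity argument
and the computation with the square root.
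No approximation of the datum is needed, and one auxiliary function locates a point where $w<0$
without distinguishing cases.
The plan of finding such a point and following it is that of \cite{Bra14}, \cite{BC14a}, \cite{BC14b};
our contribution is the shorter way of carrying it out.
The proof is in Section~\ref{sec:break} and uses only Section~\ref{sec:elem}.

For persistence we take a different route from~\cite{Bra12}.
If $M$ bounds $|u|+|u_x|$, the local energy $H=G*(u^2+u_x^2)$ satisfies
\[
 |H_t|\le 3MH
\]
at every point. Since $P\le H$, the nonlocal term is controlled by the initial datum,
and $u$ and $u_x$ obey uncoupled linear inequalities along characteristics.
The weight enters only at the end, through Young's inequality at time zero.
Thus there is no truncation, no weighted $L^p$ energy estimate and no limit in~$p$,
and critical weights only require other exponents in Young's inequality.
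The bound on $H_t$ is a variant of estimates of Carrillo, Grunert and Holden~\cite{CGH20},
made in their construction of a Lipschitz metric.
In particular, inequality~\eqref{P2} below is theirs, up to the constant.

\section{The persistence theorem in weighted spaces}

\begin{definition}
\label{def:weight}
Let $v\ge0$ be measurable on $\R$. A positive, locally absolutely continuous function $\phi$
is called a \emph{$v$-weight} if, for some constants $A$ and $C_0$,
\[
 |\phi'|\le A\phi\quad\text{a.e.},\qquad
 \phi(x+y)\le C_0\,v(x)\phi(y)\quad\text{for all }x,y\in\R.
\]
It is \emph{admissible} if, in addition, $I:=\int_\R v(x)e^{-|x|}\,dx<\infty$.
\end{definition}

For a strong solution $u\in C([0,T],H^s)$, $s>3/2$, we write
\[
 M=\sup_{t\in[0,T]}\bigl(\|u(t)\|_\infty+\|u_x(t)\|_\infty\bigr),\qquad
 N(t)=\|u(t)\phi\|_p+\|u_x(t)\phi\|_p.
\]
The number $M$ is finite by the Sobolev embedding.

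\begin{theorem}
\label{th:pers}
Let $s>3/2$, $1\le p\le\infty$, and let $u\in C([0,T],H^s(\R))$ solve~\eqref{CH}.
If $\phi$ is admissible and $N(0)<\infty$, then
\[
 N(t)\le N(0)\,e^{CMt}\qquad\text{for all }t\in[0,T],
\]
with $C=A+5+C_0I$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{Bra12}, where it is also assumed that $p\ge2$,
that $v$ is sub-multiplicative and that $\inf v>0$.
Typical admissible weights are $e^{a|x|}(1+|x|)^c$ and $\max\{1,e^{ax}\}$, with $0\le a<1$ and $c\in\R$.
\end{remark}

\section{Elementary properties of the flow and of the nonlocal term}
\label{sec:elem}

The two facts in this section are classical; the second goes back to Constantin and Escher~\cite{CE98}.
We include their proofs.

Let $u\in C([0,T],H^s)$, $s>3/2$, solve~\eqref{CH}.
Then $u$ and $u_x$ are bounded and continuous on $[0,T]\times\R$.
Since $|G'|=G$ a.e., $\int G=1$ and $G-G''=\delta$, the same is true of $P$, $P_x$ and $P_{xx}$, and
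\begin{equation}
\label{Pbasic}
 |P_x|\le P\le M^2,\qquad P_{xx}=P-F.
\end{equation}
In particular $u$ is $C^1$, by~\eqref{CH}.
Define the flow by $q_t=u(t,q)$, $q(0,x)=x$.
Each $q(t,\cdot)$ is a $C^1$ diffeomorphism of $\R$, and
\begin{equation}
\label{flow}
 |q(t,x)-x|\le Mt,\qquad \partial_tq_x=u_x(t,q)\,q_x,\qquad e^{-Mt}\le q_x\le e^{Mt}.
\end{equation}
We denote by $D$ the derivative along the flow: $(Df)(t,q)=\partial_t[f(t,q)]$.

\begin{proposition}
\label{prop:char}
The functions $u$ and $u_x$ are $C^1$ along each characteristic, and
\begin{equation}
\label{char}
 Du=-P_x,\qquad Du_x=u^2-\tfrac12u_x^2-P.
\end{equation}
\end{proposition}

\begin{proof}
The first identity is~\eqref{CH}. Integrate it in $t$ and then differentiate in $x$:
\[
 u_x(t,q)\,q_x=u_0'+\int_0^t(F-P)(\tau,q)\,q_x\,d\tau.
\]
By~\eqref{flow}, it follows that $u_x(t,q)$ is $C^1$ in $t$ and that $Du_x+u_x^2=F-P$.
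\end{proof}

\begin{proposition}
\label{prop:square}
We have $P-|P_x|\ge\frac12u^2$.
\end{proposition}

\begin{proof}
Fix $(t,x)$ and a sign, and let $y(r)=u(t,x\pm r)$.
Since $(y+y')^2\ge0$,
\[
 (P\pm P_x)(t,x)=\int_0^\infty e^{-r}\bigl(y^2+\tfrac12y'^2\bigr)\,dr
 \ge\int_0^\infty e^{-r}\bigl(\tfrac12y^2-yy'\bigr)\,dr=\tfrac12y(0)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:pers}}

Set
\[
 \rho=u^2+u_x^2,\qquad H=G*\rho,
\]
and let $\rho_0$ and $H_0$ be their values at $t=0$. Note that $P\le H\le2P$.
The next proposition holds for every strong solution, with no decay assumption.

\begin{proposition}
\label{prop:point}
For $f=u$ and for $f=u_x$, and all $(t,x)\in[0,T]\times\R$,
\begin{equation}
\label{point}
 |f(t,q(t,x))|\le e^{4Mt}\bigl(|f(0,x)|+tH_0(x)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $M>0$. We first check the usual local conservation of energy.
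For $\psi\in C^1_c(\R)$, write $\int\psi u_x^2=\int\psi(q)\,u_x^2(t,q)\,q_x$.
Then \eqref{flow}, \eqref{char} and~\eqref{CH} give
\begin{align*}
 \frac{d}{dt}\int\psi u_x^2&=\int\psi'uu_x^2+2\int\psi\,(u^2u_x-u_xP),\\
 \frac{d}{dt}\int\psi u^2&=-2\int\psi\,(u^2u_x+uP_x).
\end{align*}
Adding, and integrating by parts,
\[
 \frac{d}{dt}\int\psi\rho=\int\psi'J,\qquad J=uu_x^2+2uP.
\]
As $\rho$ and $J$ are bounded and continuous, this identity extends by density to $\psi\in W^{1,1}(\R)$.
Take $\psi=G(x-\cdot)$. Since $2|u|P\le Mu^2+P^2/M$, we obtain
\[
 |H_t|\le G*|J|\le MH+M^{-1}\,G*(P^2).
\]

By~\eqref{Pbasic}, $(1-\partial_x^2)(P^2)=2PF-P^2-2P_x^2\le2M^2F-P^2$.
Convolution with $G$ turns the left-hand side into $P^2\ge0$, so
\begin{equation}
\label{P2}
 G*(P^2)\le2M^2P.
\end{equation}
Hence $|H_t|\le3MH$. Moreover $H_0(y)\le e^{|y-x|}H_0(x)$ for all $x,y$, because $G$ has this property.
Together with $|q-x|\le Mt$, these two bounds give
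\begin{equation}
\label{Hcomp}
 e^{-4Mt}H_0(x)\le H(t,q(t,x))\le e^{4Mt}H_0(x).
\end{equation}

Finally, Proposition~\ref{prop:square} shows that $|u^2-P|\le P$.
So, by~\eqref{char}, both choices of $f$ satisfy $|Df|\le M|f|+P$.
Along the characteristic issued from $x$ we have $P\le e^{4Mt}H_0(x)$,
and Gronwall's lemma yields~\eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pers}]
Since $\log\phi$ is $A$-Lipschitz, $\phi(q(t,x))\le e^{AMt}\phi(x)$.
Since $q_x\le e^{Mt}$, we have $\|h\|_p\le e^{Mt}\|h(q(t,\cdot))\|_p$ for every measurable $h$
and every $1\le p\le\infty$.
Apply this to $h=u(t)\phi$ and $h=u_x(t)\phi$, and use~\eqref{point}:
\begin{equation}
\label{Nbound}
 N(t)\le e^{(A+5)Mt}\bigl(N(0)+2t\,\|H_0\phi\|_p\bigr).
\end{equation}
From $\phi(x)\le C_0v(x-y)\phi(y)$ we get
\begin{equation}
\label{conv}
 2H_0\phi\le C_0\,\bigl(ve^{-|\cdot|}\bigr)*(\rho_0\phi).
\end{equation}
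As $\|\rho_0\phi\|_p\le MN(0)$, Young's inequality gives $2\|H_0\phi\|_p\le C_0IMN(0)$.
We conclude from~\eqref{Nbound} and $1+C_0IMt\le e^{C_0IMt}$.
\end{proof}

\section{Weights of critical growth}

The weight $e^{|x|}$ is not admissible. Such weights are the subject of \cite[Theorem~5.1]{Bra12},
which is contained in the next statement.

\begin{theorem}
\label{th:crit}
Let $s>3/2$, $1\le p\le\infty$, and let $u\in C([0,T],H^s(\R))$ solve~\eqref{CH}.
Let $\phi$ be a $v$-weight with $ve^{-|\cdot|}\in L^p(\R)$.
If $N(t)$ and $\int(u^2+u_x^2)\phi\,dx$ are finite at $t=0$, then both are bounded on $[0,T]$.
\end{theorem}

\begin{proof}
By~\eqref{conv} and Young's inequality,
$2\|H_0\phi\|_p\le C_0\|ve^{-|\cdot|}\|_p\|\rho_0\phi\|_1<\infty$, so \eqref{Nbound} bounds $N$.
Next, $\phi^{1/2}$ is a $v^{1/2}$-weight. It is admissible, since
$v^{1/2}e^{-|\cdot|}=(ve^{-|\cdot|})^{1/2}e^{-|\cdot|/2}$ is integrable by H\"older's inequality.
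Theorem~\ref{th:pers}, with this weight and the exponent~$2$, bounds the integral.
\end{proof}

With $\phi=v=e^{|x|}$ and $p=\infty$, this says that the peakon rate $|u|+|u_x|=O(e^{-|x|})$ persists.

\section{Breakdown of fast decaying solutions}
\label{sec:break}

\begin{theorem}
\label{th:break}
Let $u_0\in H^s(\R)$, $s>3/2$, with $u_0\not\equiv0$ and
\begin{equation}
\label{decay}
 \liminf_{x\to-\infty}e^{|x|}|u_0(x)|=\liminf_{x\to+\infty}e^{|x|}|u_0(x)|=0.
\end{equation}
Then $T^*<\infty$ and $\int_0^{T^*}\|u_x(t)\|_\infty\,dt=\infty$.
This applies in particular when $e^{|x|}u_0\in L^p(\R)$ for some $1\le p<\infty$.
\end{theorem}

\begin{proof}
Let $u_0^\pm=\max\{\pm u_0,0\}$ and $g=(e^xu_0^+)^2-(e^{-x}u_0^-)^2$. This function is $C^1$, with
\[
 g'=2\bigl(e^{2x}u_0^++e^{-2x}u_0^-\bigr)\bigl(u_0'+|u_0|\bigr).
\]
By~\eqref{decay}, $g$ tends to zero along a sequence going to $-\infty$ and along one going to $+\infty$.
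As $g\not\equiv0$, it cannot be nondecreasing.
Hence $u_0'(x_0)+|u_0(x_0)|<0$ for some~$x_0$.

The function $w(t)=(u_x+|u|)(t,q(t,x_0))$ is locally Lipschitz on $[0,T^*)$.
By Propositions \ref{prop:char} and~\ref{prop:square}, for a.e.~$t$,
\begin{equation}
\label{riccati}
 w'\le u^2-\tfrac12u_x^2-P+|P_x|\le\tfrac12\bigl(u^2-u_x^2\bigr)=|u|\,w-\tfrac12w^2,
\end{equation}
where $u$, $P$ and their derivatives are evaluated at $(t,q(t,x_0))$.
In particular $w(t)\le w(0)\exp\int_0^t|u|<0$. Then \eqref{riccati} gives $(1/w)'\ge\frac12$, so
\[
 0>\frac1{w(t)}\ge\frac1{w(0)}+\frac t2\qquad\text{for all }t\in[0,T^*).
\]
Therefore $T^*\le2/|w(0)|<\infty$.

The divergence of the integral is the usual continuation criterion.
Indeed, $u$ and $P$ are bounded on $[0,T^*)\times\R$ by the conservation of the $H^1$-norm,
so \eqref{char} gives $|Du_x|\le K+\|u_x(t)\|_\infty|u_x|$ for some constant $K$.
If the integral were finite, Gronwall's lemma would bound $u_x$, contradicting~\eqref{scenario}.
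For the last assertion, a function in $L^p$ with $p<\infty$ cannot stay away from zero on a half-line.
\end{proof}

\begin{remark}
In \cite[Theorem~6.1]{Bra12} it is assumed that $s>5/2$, and the decay condition bears on $|u_0|+|u_0'|$.
That $s>3/2$ and the decay of $u_0$ alone are enough was found by Brandolese and Cortez
\cite{BC14a}, \cite{BC14b}.
The longer argument of~\cite{BC14a} also gives the sharper bound
$T^*\le2\bigl(u_0'(x_0)^2-u_0(x_0)^2\bigr)^{-1/2}$, which the theorem does not require.
\end{remark}

\begin{remark}
The condition in \cite{Bra12} is written with $\liminf_{|x|\to\infty}$.
It is meant at each end of the line, as in~\eqref{decay}: the proof there extracts one sequence at each end.
One end would not suffice.
Take $0\not\equiv m_0\in C_c^\infty(\R)$ with $xm_0(x)\ge0$ and $\int e^xm_0\,dx=0$.
Then $u_0=G*m_0$ vanishes for large positive~$x$.
Yet the solution is global, by Constantin's theorem~\cite{Con00} that $T^*=\infty$ for $H^3$ data
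such that $u_0-u_0''$ is nonpositive to the left of some point and nonnegative to its right.
\end{remark}

\end{document}
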